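\documentclass[twocolumn,prb,aps]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{bm}

\begin{document}

\title{Convergent nonlinear optics of interacting semiconductors\\ under an intense terahertz field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear optical response of a terahertz-driven semiconductor is expanded in connected diagrams of electron-hole loops, in which the terahertz field, the carrier-carrier interaction, and the carrier-phonon interaction are all treated nonperturbatively. For tight-binding bands, the susceptibility series of the infinite crystal is proved to converge below an explicit optical field strength, which is independent of the amplitude, frequency, and waveform of the terahertz field. The proof covers stationary excitation with a screened interaction and a finite carrier lifetime, and pulsed excitation of wells and wires with the unscreened Coulomb interaction and no phenomenological damping. The sidebands obey an exponential bound common to all orders.
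\end{abstract}

\maketitle

\section{Introduction}

Over the past three decades, intense terahertz (THz) sources have made driven semiconductors a testing ground for strong-field physics. Optical sidebands,\cite{Kono} the excitonic dynamical Franz-Keldysh effect,\cite{Nordstrom} and electron-hole recollisions\cite{Zaks} have been observed with a weak probe, and nonlinear optical signals of solids are now controlled by strong periodic fields as well\cite{Shan,Baykusheva} (the order of a process will always refer to the interband optical field). A general theory of such experiments was given by Liu and Zhu,\cite{LZ} who extended the linear theory\cite{JJ} to any order $N$ by writing the double-line Feynman diagrams in the Floquet basis. Floquet formulas have since been obtained for the nonlinear conductivity of Bloch electrons\cite{DA} and for the third-order susceptibility of a Hubbard chain.\cite{Baykusheva}

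These expansions are formal. A single double-line diagram can grow as the power $(N+1)/2$ of the volume, and whether the unphysical terms cancel depends on relaxation rates that are put in by hand. The dynamics-controlled truncation\cite{Axt} and related theories\cite{Ostreich,Combescot} give volume-independent expressions at low orders, but no bound on the orders omitted. Such a bound cannot be taken for granted, since interactions can make nonlinear response functions diverge at long times.\cite{Fava}

The rigorous results closest to this problem concern other regimes. For short-range interactions and finite times, Bru and de Siqueira Pedra\cite{BP} bounded the response at all orders, but their bound allows a factorial growth in more than one dimension. Greenblatt {\it et al.}\cite{Greenblatt} obtained a convergent series for slowly switched perturbations, under a condition on the equilibrium correlations that holds for weakly interacting gapped fermions. They also remark that Lieb-Robinson bounds can give convergence for a strength that vanishes with the switching rate. Recent convergent expansions of real-time fermion dynamics\cite{Facelli,Zhao} require the interaction to be small on the scale of the inverse evolution time. To our knowledge, the optical series has not been shown to converge for strongly interacting carriers under stationary excitation, or with phonons, or with the Coulomb tail, even in the absence of a THz field.

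Here these cases are treated in a THz field of any strength. The expansion parameter is the optical field alone, so excitons, biexcitons, and polarons are allowed. The tools are borrowed from mathematical physics: Ginibre's loop gas,\cite{Ginibre} the forest formula\cite{BK,AR} with copies of a Gaussian field as in the loop vertex expansion,\cite{LVE} and the exponential weights of Combes and Thomas.\cite{CT} The new step is to combine them in real time, with a separate moving weight for each carrier, so that the bound on an interacting diagram factorizes over its lines. In Section \ref{general} the diagrams are derived and their sum is bounded. Section \ref{examples} treats linear optics, four-wave mixing, and a solvable model that tests the radius of convergence. The last section is a summary.

\section{General theory} \label{general}

We set $\hbar$ and the lattice constant to one. The crystal is a finite part $\Lambda$ of the lattice ${\mathbb Z}^d$, and $|x|=\sum_i|x_i|$. A label $\alpha$ specifies a site $x_\alpha$, a charge sign $\sigma_\alpha$ ($-1$ for electrons, $+1$ for holes), and one of at most $n_o$ orbital and spin states of that carrier. With $\hat n_\alpha=c^\dag_\alpha c_\alpha$, the Hamiltonian is
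\begin{align}
H(t)={}&H_0(t)+\sum_{\alpha\beta}\big[\Delta_{\alpha\beta}(t)c^\dag_\alpha c^\dag_\beta+{\rm H.c.}\big],\\
H_0(t)={}&\sum_{\alpha\beta}h_{\alpha\beta}(t)c^\dag_\alpha c_\beta
+\frac12\sum_{\alpha\beta}V_{\alpha\beta}\hat n_\alpha\hat n_\beta\nonumber\\
&+\sum_\alpha\hat n_\alpha B_\alpha+H_{\rm ph}.
\end{align}
The Hermitian matrix $h(t)$ connects states of equal charge and has bounded off-diagonal row sums. It contains the bands, any disorder, and the THz field, which may enter through the phases of the hopping elements or through on-site terms. As in Ref.~\onlinecite{LZ}, the THz field creates no pairs, but here it need not be periodic. $V$ is real and symmetric, $H_{\rm ph}$ is harmonic, and the Hermitian operators $B_\alpha$ are linear in the phonon variables. The optical coupling $\Delta_{\alpha\beta}(t)=-{\bm\mu}_{\alpha\beta}\cdot{\mathbf F}(t,x_\alpha)$ creates an electron $\alpha$ and a hole $\beta$ on the same site. Its strength $f$ is the supremum over time of the row and column sums of $|\Delta_{\alpha\beta}|$.

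Carriers may be lost, by capture or escape, at a rate $2\kappa\ge0$. The density matrix of carriers and phonons then obeys
\begin{equation}
\partial_t\hat\rho=-i[H,\hat\rho]+\kappa\sum_\alpha\big(2c_\alpha\hat\rho c^\dag_\alpha-\{\hat n_\alpha,\hat\rho\}\big).
\label{master}
\end{equation}
At the initial time $t_0$ the carriers are in the vacuum $|0\rangle$ and the phonons are in thermal equilibrium. The polarization of a site is $\sum{\bm\mu}^*_{\alpha\beta}p_{\alpha\beta}+{\rm c.c.}$, where
\begin{equation}
p_{\alpha\beta}(t)={\rm Tr}\big[\hat\rho(t)c_\beta c_\alpha\big]=\sum_Np^{(N)}_{\alpha\beta}(t),
\label{series}
\end{equation}
$x_\alpha=x_\beta$, and $p^{(N)}$ is of order $N$ in the optical field. The indices of $p$ will be omitted.

The two lines of a double-line diagram can be joined at time $t$ into the Keldysh contour\cite{Keldysh} $C$. Its points $z$ run from $t_0$ to $t$ on the ket branch and back on the bra branch, where $dz$ is negative. We expand Eq.~(\ref{master}) in $\Delta$, in the off-diagonal part of $h$, and in the loss events $2\kappa c_\alpha\hat\rho c^\dag_\alpha$. These perturbations are bounded for finite $\Lambda$, so Eq.~(\ref{series}) holds for every $f$ as long as $\Lambda$ and $t-t_0$ are finite. Each term is a vacuum expectation value of operators ordered along $C$. A loss event at time $\tau$ puts $c_\alpha$ on the ket branch and $c^\dag_\alpha$ on the bra branch. An even number of fermion operators stands between the two, so under contour ordering they form one bilinear, like a hopping term. It takes the carrier from one branch to the other without visiting the times later than $\tau$.

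The terms are evaluated on vectors $c^\dag_{\alpha_1}\cdots c^\dag_{\alpha_l}|0\rangle$. A hopping term changes one label, $c_\alpha$ removes one, and $\hat n_\alpha$ counts the labels equal to $\alpha$. These identities also hold when labels coincide, both sides then being zero, so the labels can be summed without the Pauli restriction. The result is a sum over world lines, each running along $C$ from a pair-creation vertex to a pair-annihilation vertex, with the sign of the corresponding Wick pairing. Every vertex joins an electron line to a hole line, so the lines close into loops. The product of the signatures of the electron and hole pairings is a factor $(-1)^{k-1}$ for each loop with $k$ creation vertices.

Let $\varrho^i_\alpha(z)$ be the number of lines of the loop $L_i$ that occupy $\alpha$ at $z$. After the Gaussian average over the phonons,\cite{FV} the interactions give the factor $\exp(-\frac12\sum_{ij}\Phi_{ij})$, with
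\begin{align}
&\Phi_{ij}=\sum_{\alpha\beta}\int_C\!dz\!\int_C\!dz'\,\varrho^i_\alpha(z)W_{\alpha\beta}(z,z')\varrho^j_\beta(z'),\\
&W_{\alpha\beta}(z,z')=iV_{\alpha\beta}\delta_C(z,z')+\langle{\rm T}_CB_\alpha(z)B_\beta(z')\rangle .
\end{align}
All other factors belong to single loops. We write $\int d\nu$ for the weighted sum over the histories of one loop, and $\int d\nu_0$ for that of the root loop $L_0$, which contains the observed operator $c_\beta c_\alpha$. Then
\begin{equation}
p=\sum_{n\ge0}\frac1{n!}\int d\nu_0\,d\nu^n\,e^{-\frac12\sum_{i,j=0}^n\Phi_{ij}},
\end{equation}
and the same sum without $L_0$ equals ${\rm Tr}\hat\rho=1$.

The forest formula\cite{BK,AR} states that, for arbitrary numbers $\Phi_{ij}$,
\begin{equation}
e^{-\sum_{i<j}\Phi_{ij}}=\sum_{\cal F}\int ds\prod_{(ij)\in{\cal F}}(-\Phi_{ij})\,e^{-\sum_{i<j}s_{ij}\Phi_{ij}}.
\end{equation}
Here ${\cal F}$ runs over the graphs without cycles, and each link of ${\cal F}$ carries a parameter integrated over $[0,1]$. The number $s_{ij}$ is the smallest parameter on the path from $i$ to $j$, or zero if there is no path. With $s_{ii}=1$, the matrix $(s_{ij})$ is positive semidefinite.\cite{AR} The weight of a forest factorizes over its trees. Order by order in $\Delta$, the trees without $L_0$ sum to ${\rm Tr}\hat\rho=1$, which leaves
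\begin{align}
p={}&\sum_{n\ge0}\frac1{n!}\sum_{\cal T}\int ds\int d\nu_0\,d\nu^n\nonumber\\
&\times\prod_{(ij)\in{\cal T}}(-\Phi_{ij})\,e^{-\frac12\sum_{ij}s_{ij}\Phi_{ij}},
\label{tree}
\end{align}
where ${\cal T}$ runs over the trees on $\{0,\ldots,n\}$.

The last exponential again describes a unitary evolution. To see this, choose real unit vectors ${\mathbf e}_i\in{\mathbb R}^{n+1}$ with ${\mathbf e}_i\cdot{\mathbf e}_j=s_{ij}$. Take $n+1$ independent copies of the phonons, with total Hamiltonian $\tilde H_{\rm ph}$, and collect the copies of $B_\alpha$ in a vector ${\mathbf B}_\alpha$. Regard each line $\ell$, belonging to the loop $i(\ell)$, as a distinguishable particle with label operator $\hat\alpha_\ell$, and put
\begin{align}
{\cal H}(z)={}&{\sum_\ell}'\big[h^{(\ell)}(z)+{\mathbf e}_{i(\ell)}\cdot{\mathbf B}_{\hat\alpha_\ell}\big]+\tilde H_{\rm ph}\nonumber\\
&+\frac12{\sum_{\ell\ell'}}'s_{i(\ell)i(\ell')}V_{\hat\alpha_\ell\hat\alpha_{\ell'}}.
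\label{Hs}
\end{align}
The primes restrict the sums to the lines present at $z$, the other particles being idle. Expanding the evolution under ${\cal H}$ in the hopping and averaging over the phonons reproduces the hopping factors and the exponential in Eq.~(\ref{tree}). The rules for $p^{(N)}(t)$ are therefore as follows.
\begin{enumerate}
\item A loop consists of $k$ creation and $k$ annihilation vertices, joined alternately by electron and hole lines. Each line is created before it is annihilated, in the order of $C$. A creation vertex gives $-i\Delta_{\alpha\beta}dz$, an annihilation vertex gives $-i\Delta^*_{\alpha\beta}dz$, and the loop gives $(-1)^{k-1}/k$. In the root loop, one annihilation vertex is the observed operator at $t$, with factor 1, and the symmetry factor $1/k$ is absent.
\item A line occupies a part $I_\ell$ of $C$, of length $|I_\ell|$, and gives $e^{-\kappa|I_\ell|}$. If its ends lie on one branch, $I_\ell$ is the interval between them. Otherwise the line follows the ket branch up to a turning time $\tau$ and returns on the bra branch. Either $\tau=t$, or $\tau<t$ is integrated with weight $2\kappa\,d\tau$.
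\item The $n+1$ loops are joined into a tree by $n$ links. A link connects a point $z\in I_\ell$ of one loop to a point $z'\in I_{\ell'}$ of another. It inserts projectors $\Pi$ on states $\alpha$ and $\beta$ at these points and gives $-W_{\alpha\beta}(z,z')\,dz\,dz'$.
\item The lines propagate together with the amplitude
$$
{\cal A}=\Big\langle\langle{\rm out}|{\rm T}_C\,e^{-i\int_C{\cal H}dz}\prod\Pi\,|{\rm in}\rangle\Big\rangle_{\rm ph},
$$
where $|{\rm in}\rangle$ and $\langle{\rm out}|$ hold the states in which the lines are created and annihilated.
\item The product of these factors is divided by $n!$, integrated over times and link parameters, and summed over states and over all diagrams with $N$ optical vertices. Such a diagram has $N+1$ lines and at most $(N+1)/2$ loops, and $N$ is odd.
\end{enumerate}

To bound the sum we need a few numbers. The bands are characterized by
\begin{align}
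J(a)&=\sup_{t,\alpha}\sum_\beta|h_{\alpha\beta}(t)|\sinh\big(a|x_\alpha-x_\beta|\big),\\
K&=n_o\sum_xe^{-a|x|}=n_o\coth^d(a/2).
\end{align}
We assume that $J(a)$ is finite for some $a>0$, so that $J(a)\to0$ as $a\to0$. Neither phases nor on-site terms affect $J(a)$, which is thus independent of the THz field. The interaction is split into a short-range part and an even long-range part, $V_{\alpha\beta}=V^{\rm s}_{\alpha\beta}+\sigma_\alpha\sigma_\beta v(x_\alpha-x_\beta)$. With $D_{\alpha\beta}(t')=\langle B_\alpha(t')B_\beta(0)\rangle$, we define
\begin{align}
w&=\sup_\alpha\sum_\beta\Big[|V^{\rm s}_{\alpha\beta}|+2\int|D_{\alpha\beta}(t')|\,dt'\Big],\label{w}\\
u&=\sup_b\sum_{b'}|v_{bb'}|.
\end{align}
Here $b=(x,y)$ and $b'=(x',y')$ are nearest-neighbor bonds, and
$$
v_{bb'}=v(y-y')-v(y-x')-v(x-y')+v(x-x')
$$
is the interaction of two elementary dipoles. For a Coulomb tail it decays as the inverse cube of the distance, so $u$ is finite for $d\le2$. All couplings are defined on ${\mathbb Z}^d$ and restricted to $\Lambda$.

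Two situations are considered, with $w$ and $u$ finite but arbitrarily large.

(A) {\it Excitation of any duration.} Here $\kappa>0$, $v=0$, and the integral in Eq.~(\ref{w}) runs over all times. Choose $a>0$ with $J(a)\le\kappa/4$ and put
\begin{equation}
f_c=\frac{\kappa}{15K\sqrt{1+Kw/\kappa}}.
\label{fA}
\end{equation}

(B) {\it Pulsed excitation without loss.} Here $\kappa=0$, $t-t_0\le T$, and the integral in Eq.~(\ref{w}) runs over $|t'|\le T$, so undamped phonons are allowed. Choose $a>0$ with $J(3a)\le1/(4T)$ and put
\begin{equation}
f_c=\frac{1}{16TK\sqrt{1+2TK^3(w+u/a)}}.
\label{fB}
\end{equation}

The main result is that {\it in both cases, for every $\Lambda$ and every THz field,}
\begin{equation}
\sum_N(f_c/f)^N\,\big|p^{(N)}(t)\big|\le3.
\label{main}
\end{equation}
{\it Each $p^{(N)}$ has a limit as $\Lambda\to{\mathbb Z}^d$, and in case} (A) {\it also as $t_0\to-\infty$. For $f<f_c$, the exact $p(t)$ converges to the sum of these limits.}

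The proof starts from a bound on ${\cal A}$. We call the two ends of a line, and the projectors on it, its pins. Let $r_\ell$ be the sum of the distances between successive pins of the line $\ell$. Then
\begin{equation}
|{\cal A}|\le\prod_\ell\exp\big[J(a)|I_\ell|-ar_\ell\big].
\label{CTb}
\end{equation}
To show this, let $\psi(z)$ be the vector evolved along $C$, with the projectors, from $|{\rm in}\rangle$ and any normalized phonon state. Let $y_\ell(z)$ be the site of the latest pin of $\ell$, which is initially its creation site, and define
$$
Q(z)=\exp\Big[a\sum_\ell|\hat x_\ell-y_\ell(z)|\Big].
$$
Initially $\|Q\psi\|=1$. Between pins, $Q\psi$ evolves under $Q{\cal H}Q^{-1}$. The interaction and phonon terms of Eq.~(\ref{Hs}) are self-adjoint and commute with $Q$, so they do not change the norm, whatever their size. The anti-Hermitian part of $Qh^{(\ell)}Q^{-1}$ has the elements
\begin{equation}
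h_{\alpha\beta}\sinh\theta_{\alpha\beta},\quad
\theta_{\alpha\beta}=a|x_\alpha-y_\ell|-a|x_\beta-y_\ell|.
\label{anti}
\end{equation}
Its norm is at most its largest absolute row sum, and hence at most $J(a)$. On either branch, $\ln\|Q\psi\|$ therefore grows at most at the rate $J(a)$ for each line present. At a pin the projector does not increase the norm, and resetting $y_\ell$ multiplies $Q\psi$ by $e^{-a\delta}$, where $\delta$ is the distance from the preceding pin. After the last pins $Q\psi=\psi$, and Eq.~(\ref{CTb}) follows.

By homogeneity we may now set $f=f_c$. We replace ${\cal A}$ by its bound and all other factors by their absolute values. The link parameters then integrate to one, and the weight factorizes along the tree. Each loop other than $L_0$ has a marked point, where the link from its parent ends. Together with $1/n!$, the sum over labelled trees amounts to attaching any number $g$ of subtrees to each line, with a factor $1/g!$. Let $X$ be the supremum, over the time and state of the marked point, of the total weight of the subtrees up to a given depth. We bound $X$ by induction on the depth, starting from $X=0$.

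In case (A) the induction hypothesis is $KwX\le\kappa/4$. A subtree and its link, attached at a given point, contribute at most $wX$. At fixed times we sum over the pins of a loop one after another, going around it from the marked point and dropping the last factor $e^{-a\delta}$. Each attached pin gives $K$. Each optical vertex gives $Kf$, with $K$ from the state in which it is reached and $f$ from the state of the partner. The subtrees on a line thus sum to
$$
\sum_g\frac{(KwX|I_\ell|)^g}{g!}\le e^{\kappa|I_\ell|/4}.
$$
Combined with rule 2 and $J(a)\le\kappa/4$, this leaves $e^{-\kappa|I_\ell|/2}$ for each line.

The time integrals remain. A line with ends at $t_1$ and $t_2$ on one branch has the weight $e^{-\kappa|t_1-t_2|/2}$. If the ends are on different branches, the weight is
\begin{align}
&\int_{\max(t_1,t_2)}^t\!2\kappa\,d\tau\,e^{-\kappa(2\tau-t_1-t_2)/2}+e^{-\kappa(2t-t_1-t_2)/2}\nonumber\\
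&\qquad\le2e^{-\kappa|t_1-t_2|/2}.
\end{align}
A line with both ends fixed therefore gives at most 2, and a line integrated over one end gives at most $2/\kappa+8/\kappa=10/\kappa$. The marked line is cut by its marked point into two parts, one of which must stay on a single branch. Integrated over both ends, it gives at most $(2/\kappa)(10/\kappa)$. The remaining $2k-2$ vertices of the loop are integrated in turn, and the closing line has both ends fixed. The $k$ choices of a marked line of the given charge cancel the factor $1/k$. With
$$
\xi=10Kf_c/\kappa=\tfrac23(1+Kw/\kappa)^{-1/2},
$$
the bound at the next depth is
\begin{equation}
X'\le\frac25\sum_{k\ge1}\xi^{2k}=\frac{8}{25+45Kw/\kappa}.
\end{equation}
Hence $KwX'\le8\kappa/45<\kappa/4$, which closes the induction. The root loop is summed in the same way, starting from the observed vertex. It has $2k-1$ optical vertices and one closing line, and gives $2\sum_k\xi^{2k-1}\le12/5$. This proves Eq.~(\ref{main}) in case (A).

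In case (B) the Coulomb tail is not summable, but the loops are neutral. Let $x_\ell(z)$ be the site of the line $\ell$, held at its creation site $x^0_\ell$ before $I_\ell$ and at its annihilation site after $I_\ell$. Opposite charges appear and disappear together on one site, so the charge density of a loop is
\begin{equation}
\sum_{\ell}\sigma_\ell\big[\delta_{x,x_\ell(z)}-\delta_{x,x^0_\ell}\big].
\end{equation}
Each bracket is a sum of elementary dipoles along a shortest lattice path $S_\ell(z)$ from $x^0_\ell$ to $x_\ell(z)$, chosen by some fixed rule. The part of a link $\Phi_{ij}$ due to $v$ then becomes
\begin{equation}
i\int_Cdz\sum_{\ell\in L_i}\sum_{\ell'\in L_j}\sum_{b\in S_\ell(z)}\sum_{b'\in S_{\ell'}(z)}(\pm v_{bb'}).
\end{equation}
We regard this as a second kind of link, whose marked point is $(z,b')$, and let $X$ be the supremum over both kinds. Such a link puts a pin on $\ell$ if $z\in I_\ell$, and needs none otherwise. In either case $S_\ell(z)$ has at most $r_\ell$ bonds and stays within the distance $r_\ell$ of $x^0_\ell$.

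We use Eq.~(\ref{CTb}) with $3a$ in place of $a$. Since $|I_\ell|\le2T$, each line gives a factor $e^{1/2}<2$ and three factors $e^{-ar_\ell}$. The first of the three serves for the sums over pins, as before. The second controls the lengths of the paths. A link of the first kind, with its subtree, gives at most $2TKwX$, and one of the second kind gives at most $2TKuX$ times a factor $r_\ell$. Before summing over the pins we use $r^je^{-ar}\le j!/a^j$, where $j\le g$ is the number of links of the second kind on the line. With $\bar w=w+u/a$, the subtrees on a line then sum to at most
$$
\sum_g(2TK\bar wX)^g\le2,
$$
under the induction hypothesis $2TK\bar wX\le1/2$. The third factor ties the creation site of the marked line to the marked site or bond, so that the sum over its creation state gives $K$.

We go around the loop from that state. The marked pin gives at most another $K$, each vertex gives $2TKf$, and each line gives $2\times2$. The $2k$ choices of the marked line and the factor $1/k$ give 2. Thus, with
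$$
\xi=8TKf_c=(4+8TK^3\bar w)^{-1/2},
$$
we have
\begin{equation}
X'\le2K^2\sum_{k\ge1}\xi^{2k}=\frac{2K^2}{3+8TK^3\bar w},
\end{equation}
and $2TK\bar wX'\le1/2$ as required. The root loop gives $4\sum_k\xi^{2k-1}\le8/3$, which proves Eq.~(\ref{main}) in case (B).

For the limits, fix the vertices, turning times, and pins. Then ${\cal A}$ is a sum over the hopping histories of $N+1$ lines of finite length. The interaction factor has modulus at most one, being the average of a unitary operator, so this sum converges absolutely on ${\mathbb Z}^d$. A finite $\Lambda$ only restricts the histories, and a finite $t_0$ only restricts the times. The majorants above are summable without the first restriction, and in case (A) without the second. Dominated convergence gives the limit of each $p^{(N)}$, and Eq.~(\ref{main}) allows it to be taken term by term in Eq.~(\ref{series}). This completes the proof.

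The frequency domain is reached by specializing to a sinusoidal THz field of frequency $\omega$, phase $\phi$, peak strength $E$, and any polarization, with
$$
h_{\alpha\beta}(t)=h^0_{\alpha\beta}\exp\big[ie\sigma_\alpha(x_\alpha-x_\beta)\cdot{\mathbf A}(\omega t+\phi)\big].
$$
The $m$th sideband is defined by $p^{(N)}=\sum_mp^{(N)}_me^{-im\phi}$. In the stationary limit of case (A), a shift of $t$ is equivalent to a shift of the phases of all fields. For cw optical beams, $p^{(N)}_m$ therefore oscillates at the frequencies $\Omega_1+\cdots+\Omega_N+m\omega$, where each $\Omega$ is plus or minus an input frequency. Its amplitudes define the susceptibilities $\chi^{(N)}_m$.

Now let $\phi$ be complex. The elements (\ref{anti}) acquire the moduli
$$
\big|h^0_{\alpha\beta}\sinh[\theta_{\alpha\beta}-e\sigma_\alpha(x_\alpha-x_\beta)\cdot{\rm Im}{\mathbf A}]\big|,
$$
and the length of ${\rm Im}{\mathbf A}$ is at most $(E/\omega)\sinh|{\rm Im}\phi|$. Choose $a$ and $a'>0$ such that $J(a+a')\le\kappa/4$ in case (A), or $J(3a+a')\le1/(4T)$ in case (B). All the estimates above then hold for $|{\rm Im}\phi|\le\eta$, where $\sinh\eta=a'\omega/(eE)$. The diagrams are analytic and periodic in $\phi$, so the Fourier integral can be shifted to the edge of this strip. We obtain
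\begin{equation}
\sum_N(f_c/f)^N\big|p^{(N)}_m(t)\big|\le3e^{-\eta|m|}.
\label{side}
\end{equation}
For strong fields, $\omega/\eta\simeq eE/a'$ is the work done on a carrier over the length $1/a'$. If $f<f_c$ and only the odd orders $N\le N_0$ and the sidebands $|m|\le m_0$ are kept, with $N_0$ odd, the error in $p(t)$ is at most
\begin{equation}
3\Big(\frac f{f_c}\Big)^{N_0+2}+\frac{6f}{f_c}\,\frac{e^{-\eta m_0}}{e^\eta-1}.
\label{error}
\end{equation}

These rules go beyond those of Ref.~\onlinecite{LZ} in three respects. Every diagram is connected and stays finite in the infinite crystal. Phonon relaxation is included exactly, with its memory and its modification by the THz field. Finally, the diagrams sum to the exact polarization with a known error, and the optical field up to which this is guaranteed does not decrease as the THz field grows.

\section{Examples} \label{examples}

Linear optics has a single diagram, the root loop with one creation vertex on the ket branch. Without phonons it gives
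\begin{equation}
p^{(1)}_{\alpha\beta}(t)=-i\int_{-\infty}^t\!dt_1\,e^{-2\kappa(t-t_1)}\big[U(t,t_1)\Delta(t_1)\big]_{\alpha\beta},
\end{equation}
where $U$ propagates one interacting pair. In a finite crystal and a periodic field, $U$ can be expanded in the Floquet states $\lambda$ of the pair, whose sidebands $l$ have the quasi-energies $E_\lambda+l\omega$. In terms of the period-averaged matrix elements of the total dipole, the resonant susceptibility is
\begin{equation}
\chi^{(1)}_{m;jj_1}(\Omega_1)=\sum_{\lambda,l}
\frac{(\mu_j)_{0;\lambda,l+m}(\mu_{j_1})_{\lambda,l;0}}{E_\lambda+l\omega-2i\kappa-\Omega_1},
\end{equation}
and $p^*$ supplies the antiresonant part. This is the formula of Refs.~\onlinecite{LZ} and \onlinecite{JJ}, with the linewidth $2\kappa$.

Four-wave mixing has two kinds of diagrams. One is a root loop with three optical vertices. The other is a root loop with one optical vertex, linked to a loop with two. The integral over the link parameter is elementary, and
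\begin{align}
p^{(3)}={}&\int d\nu_0^{(3)}\,e^{-\Phi_{00}/2}\nonumber\\
&+\int d\nu_0^{(1)}d\nu^{(2)}\,e^{-(\Phi_{00}+\Phi_{11})/2}\big(e^{-\Phi_{01}}-1\big),
\end{align}
where the superscripts count optical vertices. The first term describes two pairs that exchange a carrier, and contains the Pauli blocking. The second describes their direct interaction through $V$ and the phonons. Biexcitons appear in both. The subtraction of 1 removes the contribution of two independent pairs, which would make the polarization per site proportional to the volume. In the Floquet diagrams this contribution has to cancel between exciton and biexciton terms. By Eq.~(\ref{main}), everything beyond the third order is bounded by $3(f/f_c)^5$ for $f<f_c$.

The last example tests Eq.~(\ref{fA}). Take $M$ sites with $n_o=1$, no hopping, no phonons, and $V_{\alpha\beta}=w/(2M)$ for all $\alpha$ and $\beta$. Every site is driven at resonance by $\Delta e^{-i\Omega t}$, with $\Delta$ real. We may let $a\to\infty$, so that $K=1$ and $f_c=\kappa/(15\sqrt{1+w/\kappa})$. Suppose that $|p^{(N)}|\le{\rm const}\times(|\Delta|/R)^N$ uniformly in $M$ and $t-t_0$. We show that $R<52f_c$.

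For observables that are even on each site, the sites act as distinguishable systems. Identical finite-dimensional systems with local damping, a pair interaction of order $1/M$, and a product initial state obey the Hartree equation at finite times as $M\to\infty$.\cite{Spohn} In the rotating frame, with $\bar n$ the electron or hole occupation, it gives
\begin{align}
i\partial_tp&=(2w\bar n-2i\kappa)p+\Delta(1-2\bar n),\nonumber\\
\partial_t\bar n&=-2\kappa\bar n-2\Delta\,{\rm Im}\,p .
\end{align}
By Vitali's theorem, the Taylor coefficients of this solution in $\Delta$ inherit the supposed bound. Each of them obeys a damped linear equation with sources of lower order, and so tends to its stationary value. The stationary series for $p$ therefore converges for $|\Delta|<R$, and so does the series for $\bar n=-\Delta\,{\rm Im}\,p/\kappa$. Thus $\bar n$ is an analytic function of $\zeta=\Delta^2$ in the disk $|\zeta|<R^2$, and the stationary equations give
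\begin{equation}
\zeta\,(1-2\bar n)=2\bar n\,(\kappa^2+w^2\bar n^2),\qquad\bar n(0)=0.
\end{equation}
This relation excludes the value $\bar n=1/2$, and hence shows that $\bar n(\zeta)$ is one-to-one. It also excludes $\bar n=i\kappa/w$, which would require $\zeta=0$. By Koebe's theorem,\cite{Duren} the image of the disk contains the disk about zero of radius $R^2|\bar n'(0)|/4=R^2/(8\kappa^2)$. Consequently
\begin{equation}
R^2\le\min\Big(4\kappa^2,\frac{8\kappa^3}{w}\Big)\le\frac{12\kappa^2}{1+w/\kappa},
\end{equation}
or $R\le15\sqrt{12}\,f_c<52f_c$. For flat bands, the dependence of Eq.~(\ref{fA}) on the lifetime and on the interaction strength is thus the best possible for a bound uniform in the volume, up to a numerical factor.

No such claim is made for the dependence on the bandwidth. For nearest-neighbor hopping, $J(a)=J_0\sinh a$, and $J_0\gg\kappa$ gives $K\simeq n_o(8J_0/\kappa)^d$. The guaranteed radius is then very small, and should not be read as an estimate of the field at which the series fails in a real sample.

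\section{Summary}

The nonlinear optical response of an interacting semiconductor in a THz field has been written as a sum over trees of electron-hole loops. In the infinite crystal this sum converges to the exact polarization below the optical strengths (\ref{fA}) and (\ref{fB}), for any THz field and any finite strength of the carrier-carrier and carrier-phonon interactions. For a sinusoidal field, Eqs.~(\ref{side}) and (\ref{error}) bound the sidebands at all orders and the error of a truncated calculation. The results assume tight-binding bands, density couplings, and on-site interband dipoles. The unscreened Coulomb interaction is covered for pulsed excitation in one and two dimensions. Its treatment in three dimensions, or under stationary excitation, remains open.

\end{document}
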